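\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\spn}{span}

\title{A short spectral proof of the\\sharp Chang--Marshall inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the sharp Chang--Marshall inequality of Frank and Ivanisvili, for every order of vanishing and with all cases of equality. The inequality reduces to a bound on the largest eigenvalue of a Toeplitz form on the Dirichlet space. We obtain this bound from a standard trace inequality by estimating the other eigenvalues from below with explicit trial functions.
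\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary 30A10; Secondary 30H25, 47B35.

\noindent\emph{Key words and phrases.} Chang--Marshall inequality, Dirichlet space, Toeplitz form, entropy, max--min principle.


\section{Introduction and main results}

Let $\D$ be the open unit disk, $\T$ its boundary, and $\mu$ arclength measure on $\T$ normalized to have mass one. The Dirichlet integral of an analytic function $f(z)=\sum_n a_nz^n$ on $\D$ is
\[
 D(f):=\frac1\pi\int_\D|f'(x+iy)|^2\dd x\dd y=\sum_{n\geq1}n|a_n|^2 .
\]
When it is finite, $f$ lies in the Hardy space $H^2$, and we identify $f$ with its boundary function. The purpose of this note is to give a simpler proof of the following recent result.

\begin{theorem}[Frank--Ivanisvili \cite{FI}]\label{thm:main}
Suppose that $f$ is analytic in $\D$, vanishes to order $m\geq1$ at the origin, and has $0<D(f)\leq1$. Then
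\begin{equation}\label{eq:main}
 J(f):=\int_\T e^{|f|^2}\dd\mu\leq e^{D(f)/m}.
\end{equation}
The two sides agree exactly for the functions $f(z)=cz^m$ with $0<|c|\leq1/\sqrt m$.
\end{theorem}

Since $D(f)/m<1$ unless $D(f)=m=1$, the optimal constant in the Chang--Marshall inequality can be read off.

\begin{corollary}\label{cor:sharp}
Among analytic functions on $\D$ with $f(0)=0$ and $D(f)\leq1$, the maximum of $J(f)$ is $e$, and the maximizers are the rotations $f(z)=cz$, $|c|=1$.
\end{corollary}


\subsection*{The Chang--Marshall inequality and its earlier proofs}

By work of Beurling \cite{Beu}, the means of $e^{\alpha|f|^2}$ are uniformly bounded on the class in Corollary~\ref{cor:sharp} for each $\alpha<1$. Chang and Marshall \cite{CM} reached the endpoint $\alpha=1$, answering a question of Moser \cite{Mo}, and Marshall \cite{Ma} found a second proof. Corollary~\ref{cor:sharp} was conjectured by Andreev and Matheson \cite{AM}.

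The only previous proof of Theorem~\ref{thm:main} that we know is the one in \cite{FI}. There $J$ is differentiated along the normalized dilates of $f$, and the sign of the derivative is determined by applying the isoperimetric inequality to a curve built from $f$. The longest step is the classification of extremals, which turns a nonlinear identity on small circles into a recursion for Taylor coefficients.

The proof below concerns a single linear operator and does not deform $f$. Its tools are the max--min principle and the three lines lemma. It treats all values $D(f)\leq1$ at once, and the equality case comes down to comparing the degrees of two polynomials.


\subsection*{Strategy of the proof}

For a probability density $\rho$ on $\T$, put $\Ent\rho:=\int_\T\rho\log\rho\dd\mu$, which is nonnegative by Jensen's inequality. Taking logarithms in the definition of $\rho:=e^{|f|^2}/J(f)$ gives
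\begin{equation}\label{eq:gibbs}
 \log J(f)=\int_\T|f|^2\rho\dd\mu-\Ent\rho .
\end{equation}
We now hold $\rho$ fixed. Let $\lambda_m\geq\lambda_{m+1}\geq\cdots$ be the eigenvalues of the form $\int_\T|g|^2\rho\dd\mu$ relative to $D(g)$, on functions $g$ vanishing to order at least $m$ at the origin. The numbering is such that $\lambda_k=1/k$ when $\rho=1$. We show that, in general,
\[
 \lambda_k\geq\frac1k
 \qquad\text{and}\qquad
 \sum_{k\geq m}\lambda_k^p\leq\int_\T\rho^p\dd\mu\ \sum_{k\geq m}k^{-p}
 \quad\text{for}\ 1<p\leq2 .
\]
As $p\downarrow1$, these bounds give $\lambda_m\leq1/m+\Ent\rho$, and then \eqref{eq:gibbs} yields \eqref{eq:main}.

Each ingredient has a history. The duality \eqref{eq:gibbs} is familiar from Onofri's inequality \cite{Bec,CL}. The upper bound is the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si} on the circle. The lower bound is, by the Birman--Schwinger principle, a case of an eigenvalue bound of G\'erard and Kappeler \cite{GK} for the Lax operator of the Benjamin--Ono equation, and equality in it corresponds to their finite gap potentials. We prove it directly, by pairing trial functions in the spirit of Hersch, Payne and Schiffer \cite{HPS}; the exponential factor in these functions is a form of the Benjamin--Ono gauge transform \cite{Ta}. The link between entropy and regularized traces goes back to Morpurgo \cite{Mor}. What appears to be new is the combination of the two bounds, which controls the largest eigenvalue sharply. We prove both bounds in full.

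Section~\ref{sec:operator} contains the trace inequality and an identity for the trial functions. These are combined in Section~\ref{sec:entropy}, and Theorem~\ref{thm:main} follows in Section~\ref{sec:proof}.


\section{An auxiliary compact operator}\label{sec:operator}

Fix $m\geq1$, and let $\mathcal D_m$ be the Hilbert space of functions $g(z)=\sum_{n\geq m}a_nz^n$ with norm $\sqrt{D(g)}$. In this section and the next, $\rho\in L^2(\mu)$ is positive almost everywhere and has mean one.

In the orthonormal basis $(z^n/\sqrt n)_{n\geq m}$, the form $\int_\T|g|^2\rho\dd\mu$ has the matrix $\bigl(\hat\rho(j-n)/\sqrt{jn}\bigr)$. Its entries are square summable, because $2/(jn)\leq j^{-2}+n^{-2}$. The form is therefore represented by a positive compact operator $K$ on $\mathcal D_m$. We list the eigenvalues of $K$, with multiplicity, as $\lambda_m\geq\lambda_{m+1}\geq\cdots$. The max--min principle states that
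\begin{equation}\label{eq:maxmin}
 \lambda_k=\max_{\substack{V\subset\mathcal D_m\\ \dim V=k-m+1}}\ \min_{\substack{g\in V\\ D(g)=1}}\ \int_\T|g|^2\rho\dd\mu .
\end{equation}

We begin with the Kato--Seiler--Simon inequality.

\begin{lemma}\label{lem:trace}
For $1<p\leq2$,
\begin{equation}\label{eq:trace}
 \sum_{k\geq m}\lambda_k^p\leq\int_\T\rho^p\dd\mu\ \sum_{k\geq m}k^{-p}.
\end{equation}
\end{lemma}

For completeness we include the usual proof by interpolation.

\begin{proof}
Call the right side $R$. Let $\nu_m,\dots,\nu_M>0$ be the eigenvalues of the compression of $K$ to $\spn\{z^m,\dots,z^M\}$. These compressions converge to $K$ in norm as $M\to\infty$, so it suffices to show that $S:=\sum_k\nu_k^p\leq R$. For $0\leq\Rea w\leq p$, define $X_w:\C^{M-m+1}\to L^2(\mu)$ by
\[
 X_wc:=\rho^{w/2}\sum_{n=m}^Mn^{-w/2}c_nz^n .
\]
The compression has the matrix $X_1^*X_1$, so $X_1u_k=\sqrt{\nu_k}\,v_k$ for some orthonormal systems $(u_k)$ and $(v_k)$. Since $|\rho^{w/2}|\leq1+\rho$, the function
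\[
 \Phi(w):=\sum_{k=m}^M\nu_k^{p-w/2}\int_\T(X_wu_k)\,\overline{v_k}\dd\mu
\]
is bounded and continuous on the strip and analytic inside. If $\Rea w=0$, then $X_w$ is an isometry, so $|\Phi(w)|\leq S$. If $\Rea w=p$, then $X_w$ has Hilbert--Schmidt norm at most $\sqrt R$, so $|\Phi(w)|\leq\sqrt{SR}$ by Cauchy--Schwarz. The three lines lemma gives $S=\Phi(1)\leq S^{1-1/p}(SR)^{1/(2p)}$, that is, $S\leq R$.
\end{proof}

Our trial functions are built from
\[
 h(z):=\sum_{n\geq1}\frac{\hat\rho(n)}n\,z^n .
\]
Because $\rho\in L^2(\mu)$, the function $h$ is bounded and $h'\in H^2$. Comparing Fourier coefficients, we have
\begin{equation}\label{eq:h}
 \rho=1+2\Rea(zh')\qquad\text{almost everywhere on}\ \T .
\end{equation}

\begin{lemma}\label{lem:pair}
Let $k\geq m$, $q(z)=\sum_{n=m}^kc_nz^n$, and $q^*(z):=\sum_{n=m}^k\overline{c_n}\,z^{k-n}$. Then
\begin{equation}\label{eq:pair}
 D(qe^{kh})+D(q^*e^{kh})=k\int_\T|qe^{kh}|^2\rho\dd\mu .
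\end{equation}
\end{lemma}

\begin{proof}
If $g'\in H^2$, then $D(g)=\int_\T\Rea(\overline g\,zg')\dd\mu$ by Parseval's identity. Thus, for any polynomial $P$,
\[
 D(Pe^{kh})=\int_\T|e^{kh}|^2\Bigl(\Rea(\overline P\,zP')+k|P|^2\Rea(zh')\Bigr)\dd\mu .
\]
On $\T$ we have $q^*=z^k\overline q$ and $z(q^*)'=z^k(k\overline q-\overline{zq'})$, whence
\[
 |q^*|=|q|\qquad\text{and}\qquad\Rea(\overline q\,zq')+\Rea\bigl(\overline{q^*}\,z(q^*)'\bigr)=k|q|^2 .
\]
Now add the formulas for $P=q$ and $P=q^*$ and use \eqref{eq:h}.
\end{proof}


\section{Eigenvalues and entropy}\label{sec:entropy}

\begin{proposition}\label{prop:entropy}
We have $\lambda_k\geq1/k$ for every $k\geq m$, and
\begin{equation}\label{eq:sum}
 \sum_{k\geq m}\Bigl(\lambda_k-\frac1k\Bigr)\leq\Ent\rho .
\end{equation}
In particular,
\begin{equation}\label{eq:top}
 \lambda_m\leq\frac1m+\Ent\rho .
\end{equation}
\end{proposition}

\begin{proof}
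Take $V=e^{kh}\spn\{z^m,\dots,z^k\}$ in \eqref{eq:maxmin}, and let $q_ke^{kh}$ attain the minimum for this $V$. By Lemma~\ref{lem:pair},
\begin{equation}\label{eq:lower}
 k\lambda_k\geq1+D(q_k^*e^{kh})\geq1 .
\end{equation}
Next, subtract $\sum_{k\geq m}k^{-p}$ from both sides of \eqref{eq:trace} to get
\[
 \sum_{k\geq m}\bigl(\lambda_k^p-k^{-p}\bigr)
 \leq\biggl(\int_\T\frac{\rho^p-\rho}{p-1}\dd\mu\biggr)\biggl((p-1)\sum_{k\geq m}k^{-p}\biggr).
\]
As $p\downarrow1$, the first factor on the right decreases to $\Ent\rho$ by monotone convergence, and the second tends to $1$. The terms on the left are nonnegative by \eqref{eq:lower}, so Fatou's lemma gives \eqref{eq:sum}. Dropping the terms with $k>m$ gives \eqref{eq:top}.
\end{proof}

The remainder in \eqref{eq:lower} also tells us when \eqref{eq:top} is an equality.

\begin{proposition}\label{prop:equality}
If $\lambda_m=1/m+\Ent\rho$, then $\rho=1$ almost everywhere.
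\end{proposition}

\begin{proof}
By Proposition~\ref{prop:entropy}, $\lambda_k=1/k$ for all $k>m$. For these $k$, \eqref{eq:lower} shows that $q_k^*e^{kh}$ is a nonzero constant, so $P_k:=e^{-kh}$ is a polynomial of degree at most $k-m$. Since $P_{m+1}^{m+2}=P_{m+2}^{m+1}$, the degree of $P_{m+1}$ is divisible by $m+1\geq2$. It is also at most one, and hence it is zero. Thus $h$ is constant, and $\rho=1$ by \eqref{eq:h}.
\end{proof}


\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $f\in\mathcal D_m$ with $D(f)\leq1$, and assume for the moment that $e^{|f|^2}\in L^2(\mu)$. The preceding results then apply to $\rho:=e^{|f|^2}/J(f)$. From \eqref{eq:gibbs}, \eqref{eq:top} and $\Ent\rho\geq0$ we obtain
\begin{equation}\label{eq:chain}
 \log J(f)\leq\lambda_mD(f)-\Ent\rho
 \leq\frac{D(f)}m-\bigl(1-D(f)\bigr)\Ent\rho
 \leq\frac{D(f)}m ,
\end{equation}
which is \eqref{eq:main}.

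The extra assumption is always satisfied. Indeed, it holds for the Taylor polynomials of $f$, a subsequence of which converges to $f$ almost everywhere on $\T$. By Fatou's lemma, \eqref{eq:main} is therefore valid on the whole closed unit ball of $\mathcal D_m$. Now write $f=P+g$, where $P$ is a Taylor polynomial of such high degree that $D(2g)\leq1$. Then $e^{2|f|^2}\leq e^{4|P|^2}e^{|2g|^2}$, and the right side is integrable by \eqref{eq:main} for $2g$. So \eqref{eq:chain} applies to every $f$ in the theorem.

Suppose that equality holds in \eqref{eq:main}. Since $D(f)>0$, the middle step of \eqref{eq:chain} forces $\lambda_m=1/m+\Ent\rho$, and so $\rho=1$ by Proposition~\ref{prop:equality}. Then \eqref{eq:gibbs} reads
\[
 \sum_{n\geq m}|a_n|^2=\log J(f)=\frac1m\sum_{n\geq m}n|a_n|^2 ,
\]
which means that $a_n=0$ for all $n>m$. Conversely, for $f(z)=cz^m$ both sides of \eqref{eq:main} equal $e^{|c|^2}$, and the condition $0<D(f)\leq1$ becomes $0<|c|\leq1/\sqrt m$. \qed


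\end{document}
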